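\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ab}{ab}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{Lproblem}{Libgober's problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Irreducible plane curves and Libgober's problem]{Homotopy types of irreducible plane curve complements and Libgober's problem}
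\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Libgober asked whether two algebraic curves in $\C^2$ can have complements with the same fundamental group and Euler characteristic but different homotopy types. We show that this happens even for irreducible curves. For each $m>1$ with $m\equiv\pm1 \bmod 12$, we give two irreducible rational curves, each with one singular point in $\C^2$, whose complements have Euler characteristic one and isomorphic fundamental groups but non-isomorphic second homotopy modules. The modules are distinguished by an ideal in a Laurent polynomial ring over a quaternion order.
\end{abstract}

\maketitle

\section{Introduction}

How much of the topology of a plane curve complement is recorded by its fundamental group? If $C\subseteq\C^2$ is an algebraic curve, then $\C^2\setminus C$ has the homotopy type of a finite $2$-complex. Libgober \cite{Li86} showed that one can take the complex of a presentation read off from the braid monodromy of $C$. Two finite $2$-complexes with the same fundamental group and Euler characteristic become homotopy equivalent after wedging both with enough $2$-spheres. Whether these spheres are ever needed for curve complements is the following problem, posed in \cite{Li86}.

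\begin{Lproblem}
Are there algebraic curves $C,C'\subseteq\C^2$ whose complements have isomorphic fundamental groups and equal Euler characteristics, but are not homotopy equivalent?
\end{Lproblem}

For arbitrary $2$-complexes, such pairs were first found by Dunwoody over the trefoil group \cite{Du76} and by Metzler over finite abelian groups \cite{Me76}. Later examples include infinite families over the trefoil group \cite{BD79,HJ06} and balanced presentations of quaternion groups \cite{MP21,HN25}. In all of these the relators are chosen freely, whereas the relators of a curve are imposed by its singularities and its behaviour at infinity. On the geometric side, the closest earlier work we know is that of Artal Bartolo \cite{Ar97}. He found rational cuspidal curves in $\mathbb{P}^2$ whose complements have isomorphic fundamental groups but are not homeomorphic.

We solve the problem for irreducible curves, where we know of no earlier examples. Let $q=2n+1\ge3$ and $m\ge3$ be coprime odd integers, and let $B(x)=\sum_{j=0}^{m-1}\binom{q/2}{j}(x-1)^j$, so that $(x-1)^m$ divides $B(x)^2-x^q$. Define
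\[
C_{q,m}:=\Big\{(x,y)\in\C^2 \;:\; (x-1)^my^2+2B(x)y+\frac{B(x)^2-x^q}{(x-1)^m}=0\Big\},
\qquad U_{q,m}:=\C^2\setminus C_{q,m}.
\]
The curve $C_{q,m}$ is irreducible, defined over $\Q$ and homeomorphic to $\C^\times$. It has a cusp of type $Y^2=x^q$ and a vertical asymptote of order $m$. Curves of this shape occur among the annuli of Borodzik--\.Zo\l\k{a}dek \cite{BZ10}. We will prove:
\begin{enumerate}[\normalfont(i)]
\item $U_{q,m}$ is homotopy equivalent to the complex of the presentation
\[
\PP_{q,m}:=\langle c,w\mid (w^nc)^2w^{-q},\ [c^m,w]\rangle
\]
(Proposition \ref{prop:presentation}).
\item The group $G_{q,m}$ presented by $\PP_{q,m}$ is isomorphic to $G_{m,q}$ (Proposition \ref{prop:group}).
\end{enumerate}
So the fundamental group does not change when the orders of the cusp and the asymptote are exchanged. The homotopy type can change.

\subsection{Main results}

Let $X$ and $X'$ be connected spaces. We say they have \textit{isomorphic second homotopy modules} if there are group isomorphisms $\theta:\pi_1(X)\to\pi_1(X')$ and $f:\pi_2(X)\to\pi_2(X')$ with $f(g\cdot x)=\theta(g)\cdot f(x)$ for all $g$ and $x$. Homotopy equivalent spaces have this property.

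\begin{thmx}\label{thmx:main}
Let $m>1$ with $m\equiv\pm1 \bmod 12$. The complements of the irreducible curves $C_{3,m}$ and $C_{m,3}$ have Euler characteristic one and isomorphic fundamental groups. Their second homotopy modules are not isomorphic. In particular, they are not homotopy equivalent.
\end{thmx}

The first case is $m=11$, where the curves have degrees $13$ and $8$. The commutator subgroup of $G_{q,m}$ is perfect, so the Alexander modules of these curves vanish. Our invariant is instead built from non-commutative coefficients.

Let $\HH$ denote the real quaternions and $\HH^1$ the group of quaternions of norm one. A \textit{quaternionic pair} for a group $G$ consists of a homomorphism $\rho:G\to\HH^1$ with non-abelian image and an epimorphism $\varepsilon:G\to\Z$. Given such a pair, let $\Lambda\subseteq\HH$ be the subring generated by $\rho(G)$, let $R=\Lambda[t^{\pm1}]$ with $t$ central, and define a ring homomorphism
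\[
\phi:\Z G\to R,\qquad g\mapsto\rho(g)\,t^{\varepsilon(g)}.
\]
If $\pi_1(X)=G$, the homology of $X$ with these coefficients is a left $R$-module $H_*(X;\phi)$. Theorem \ref{thmx:main} is deduced from the following criterion, which holds for all the curves $C_{q,m}$.

\begin{thmx}\label{thmx:criterion}
Let $(\rho,\varepsilon)$ be a quaternionic pair for $G_{q,m}$. Put $\gamma=\rho(c)$, $\delta=\rho(w^nc)$ and $u=\delta-\gamma^q$. Then $u\ne0$, and $H_2(U_{q,m};\phi)$ is a free $R$-module if and only if $u\gamma u^{-1}\in\Lambda$.
\end{thmx}

\subsection{Methods}

\subsubsection*{Finding the pair of curves.}
The relator $[c^m,w]$ makes the $m$th power of a meridian central in the group of the $(2,q)$ torus knot. Hence $G_{q,m}$ is the group of the $m$-twist-spin of this knot \cite{Ze65}, which is the product of $\Z$ with the fundamental group of the Brieskorn sphere $\Sigma(2,q,m)$. This suggests the symmetry in $q$ and $m$, of which we give a direct proof.

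\subsubsection*{Distinguishing the complements.}
We use Fox calculus to replace a module that is hard to handle by an explicit left ideal, and test this ideal for freeness over a ring built from a quaternion order. Hofmann--Nicholson \cite{HN25} use this technique for presentations of finite quaternion groups. In our setting, the ideal consists of the Laurent polynomials over $\Lambda$ which vanish at the quaternion $u\gamma u^{-1}$. Its freeness is decided by leading coefficients, in the manner of Ojanguren--Sridharan \cite{OS71}. For $C_{3,m}$, the norm of $u$ is always a cyclotomic unit. For $C_{m,3}$, we can arrange that it is $(1-\xi)(1-\xi^{-1})$, where $\xi$ is a root of unity of prime order.

\subsection{Further questions}

Our invariant needs an epimorphism onto $\Z$. It therefore says nothing about irreducible curves in $\mathbb{P}^2$, such as those of \cite{Ar97}.

\begin{question}
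Do two irreducible curves in $\mathbb{P}^2$ have homotopy equivalent complements whenever the complements have the same fundamental group and Euler characteristic?
\end{question}

We also do not know what happens for the smallest pair in our family.

\begin{question}
Are $U_{3,5}$ and $U_{5,3}$ homotopy equivalent?
\end{question}

\subsection*{Organisation of the paper}

Section \ref{s:prelim} collects what we need about quaternionic Laurent polynomials, twisted homology and the curves $Y^2=x^k$. In Section \ref{s:curves} we determine the homotopy type and fundamental group of $U_{q,m}$, and prove Theorem \ref{thmx:criterion}. Theorem \ref{thmx:main} is proved in Section \ref{s:pairs}.

\section{Preliminaries}\label{s:prelim}

Modules are left modules, and $[g,h]=ghg^{-1}h^{-1}$. For $x\in\HH$ we write $\tr x=x+\bar x$ and $\nr x=x\bar x$. The Euclidean inner product on $\HH$ is $\langle x,y\rangle=\frac12\tr(x\bar y)$.

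\subsection{Laurent polynomials over quaternion orders}\label{ss:laurent}

Let $\Lambda\subseteq\HH$ be a subring that is closed under $x\mapsto\bar x$ and is finitely generated as an abelian group. Then $\Lambda$ contains the traces and norms of its elements, and these are algebraic integers. Put
\[
R=\Lambda[t^{\pm1}]\ \subseteq\ S=\HH[t^{\pm1}].
\]
Both rings are domains, and polynomials with real coefficients are central in $S$. The ring $R$ is Noetherian, since it is finitely generated as a module over $\Z[t^{\pm1}]$. Any two non-zero left ideals of a Noetherian domain have non-zero intersection, so a free left ideal of $R$ is principal.

\begin{lemma}\label{lemma:division}
Let $f\in R$ have leading coefficient $\pm1$. If $g\in S$ and $fg\in R$, then $g\in R$.
\end{lemma}

\begin{proof}
The leading coefficient of $g$ agrees up to sign with that of $fg$, so lies in $\Lambda$. Subtract the leading term from $g$ and induct on the number of terms.
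\end{proof}

For $f=\sum f_it^i\in S$ and $a\in\HH^\times$, put $f(a)=\sum f_ia^i$. Since $t^i-a^i\in S(t-a)$ for all $i\in\Z$, we have $f\in S(t-a)$ if and only if $f(a)=0$. Directly from the definition,
\begin{equation}\label{eq:product}
(fg)(a)=\sum_i f_i\,g(a)\,a^i .
\end{equation}
In particular $I_a:=\{f\in R: f(a)=0\}$ is a left ideal of $R$.

\begin{lemma}\label{lemma:free}
Let $\gamma\in\Lambda\cap\HH^1$, let $0\ne u\in\Lambda$ and let $a=u\gamma u^{-1}$. Then $I_a$ is a free $R$-module if and only if $a\in\Lambda$.
\end{lemma}

\begin{proof}
If $a\in\Lambda$, then $a^{-1}=\bar a\in\Lambda$. Hence $f-f(a)\in R(t-a)$ for all $f\in R$, and so $I_a=R(t-a)$ is free.

Conversely, suppose that $I_a=Rg$. The ideal $I_a$ contains $\nr(u)t-u\gamma\bar u$, and it contains no non-zero monomial. After multiplying $g$ by a power of $t$, we therefore have $g=\alpha t-\beta$ with $\alpha,\beta\in\Lambda$ and $\alpha\neq0$. The ideal also contains the monic polynomial $t^2-\tr(\gamma)t+1$. Writing this as $hg$ with $h\in R$ and comparing leading coefficients gives $\alpha^{-1}\in\Lambda$. Thus $a=\alpha^{-1}\beta\in\Lambda$.
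\end{proof}

\subsection{Twisted homology and the second homotopy module}

Let $X$ be a finite connected $2$-complex with $\pi_1(X)=G$, let $R$ be as in Section \ref{ss:laurent}, and let $\phi:\Z G\to R$ be a ring homomorphism. We set
\[
H_*(X;\phi)=H_*(R\otimes_{\Z G}C_*(\wt X)),
\]
and define $H_*(G;\phi)$ in the same way using a free resolution of $\Z$.

Suppose that $X$ is the complex of a presentation $\langle x_1,\dots,x_l\mid r_1,\dots,r_k\rangle$. Then $H_2(X;\phi)$ is the kernel of right multiplication $R^k\to R^l$ by the matrix $(\phi(\partial r_i/\partial x_j))$ of Fox derivatives \cite{Fo53}. We will use the fundamental formula, which for a relator $r$ reads
\begin{equation}\label{eq:fundamental}
\sum_j\frac{\partial r}{\partial x_j}\,(x_j-1)=0\in\Z G.
\end{equation}

In the cases we need, $H_2(X;\phi)$ can be recovered from $\pi_2(X)$.

\begin{lemma}\label{lemma:pi2}
Let $g_1,g_2$ be central elements of $G$ with $\phi(g_i)=\pm t^{k_i}$ and $k_i>0$. Suppose that the polynomials $f_i=\phi(g_i)-1$ are coprime in $\Q[t]$. Let $f=f_1f_2$, let $N=R\otimes_{\Z G}\pi_2(X)$ and let $N'$ be the image of $N$ in $N[1/f]$. Then
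\[
H_2(X;\phi)\cong\{x\in N[1/f] : f_1x\in N' \text{ and } f_2x\in N'\}.
\]
\end{lemma}

\begin{proof}
Put $M=H_2(X;\phi)$. It is a submodule of $R^k$, where $k$ is the number of $2$-cells. Tensoring the exact sequence $0\to\pi_2(X)\to C_2(\wt X)\to C_1(\wt X)\to C_0(\wt X)\to\Z\to0$ with $R$ and dimension shifting gives the usual exact sequence
\[
H_3(G;\phi)\to N\to M\to H_2(G;\phi)\to0.
\]
Multiplication by $g_i$ on a free resolution of $\Z$ is a chain map lifting the identity, so it is chain homotopic to the identity. Hence each $f_i$ annihilates $H_*(G;\phi)$. It follows that $N[1/f]=M[1/f]\subseteq R[1/f]^k$, that $N'\subseteq M$, and that $f_iM\subseteq N'$.

It remains to show that any $x\in M[1/f]$ with $f_1x,f_2x\in N'$ lies in $M$. Since $f_1$ and $f_2$ are coprime over $\Q$, we have $x\in S^k$. Since $f_1x\in R^k$, Lemma \ref{lemma:division} gives $x\in R^k$. As $x$ is a cycle, it lies in $M$.
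\end{proof}

\subsection{The curves $Y^2=x^k$}

The following is classical (see \cite{Mi68,Li86}).

\begin{lemma}\label{lemma:local}
Let $k\ge1$, let $D\subseteq\C$ be a closed disc centred at $0$, and let $E_k=\{(x,Y)\in D\times\C: Y^2\ne x^k\}$. Let $P$ be the fibre of $E_k$ over a point of $\partial D$, which is a plane with two punctures. Then $E_k$ is aspherical. The group $\pi_1(P)$ has a basis $c_1,c_2$ of meridians of the two punctures, with $c_1c_2$ a loop around infinity, for which the inclusion induces an isomorphism
\[
\langle c_1,c_2\mid \underbrace{c_1c_2c_1\cdots}_{k}=\underbrace{c_2c_1c_2\cdots}_{k}\,\rangle\cong\pi_1(E_k).
\]
\end{lemma}

Indeed, $E_k$ is homotopy equivalent to the complement of the $(2,k)$ torus link, which fibres over the circle, and the presentation is that of Zariski--van Kampen. Because of the symmetry $Y\mapsto-Y$, either puncture can be taken to be the one encircled by $c_1$.

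\section{The curves $C_{q,m}$ and their presentations}\label{s:curves}

Throughout this section, $q=2n+1\ge3$ and $m\ge3$ are coprime and odd. We find the homotopy type of $U_{q,m}$ in Section \ref{ss:type}, its fundamental group in Section \ref{ss:group} and its twisted second homology in Section \ref{ss:H2}.

\subsection{The homotopy type of the complement}\label{ss:type}

Let $F(x,y)$ be the polynomial defining $C_{q,m}$, and put $Y=(x-1)^my+B(x)$. Then
\begin{equation}\label{eq:square}
(x-1)^mF=Y^2-x^q.
\end{equation}

\begin{lemma}\label{lemma:basic}
The curve $C_{q,m}$ is irreducible and $\chi(U_{q,m})=1$.
\end{lemma}

\begin{proof}
As a quadratic polynomial in $y$, $F$ has coprime coefficients because $B(1)=1$. Its discriminant is $4x^q$, which is not a square in $\C(x)$. So $F$ is irreducible.

The vertical line over $x$ meets $C_{q,m}$ in two points if $x\ne0,1$, and in one point if $x=0$ or $x=1$. Hence $\chi(C_{q,m})=2\cdot(-1)+1+1=0$ and $\chi(U_{q,m})=1$.
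\end{proof}

\begin{remark}
The map $s\mapsto\big(s^2,(s^q-B(s^2))/(s^2-1)^m\big)$ is a bijective parametrisation of $C_{q,m}$ by $\C\setminus\{-1\}$. The degree of $C_{q,m}$ is $\max(m+2,q-m)$.
\end{remark}

\begin{prop}\label{prop:presentation}
$U_{q,m}$ is homotopy equivalent to the presentation complex of $\PP_{q,m}$.
\end{prop}

\begin{proof}
Let $p:U_{q,m}\to\C$ be the projection $(x,y)\mapsto x$. It is a locally trivial fibration over $\C\setminus\{0,1\}$. Let $D_0$ and $D_1$ be the closed discs of radius $\frac12$ about $0$ and $1$. Put $U_i=p^{-1}(D_i)$ and $P=p^{-1}(\frac12)=U_0\cap U_1$. The complement of the two open discs deformation retracts onto $\partial D_0\cup\partial D_1$. Lifting this deformation gives
\[
U_{q,m}\simeq U_0\cup_PU_1.
\]
On $D_1$ we use the principal branch of $x^{q/2}$. By the choice of $B$, the function
\[
y_+(x)=\frac{x^{q/2}-B(x)}{(x-1)^m}
\]
is holomorphic on $D_1$. The point $y_+(\frac12)$ is one of the two punctures of $P$.

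By \eqref{eq:square}, the coordinates $(x,Y)$ identify $U_0$ with $E_q$. Take the basis $c_1,c_2$ of $\pi_1(P)$ given by Lemma \ref{lemma:local}, with $c_1$ a meridian of $y_+(\frac12)$, and put $c=c_1$ and $w=c_1c_2$. The relation in Lemma \ref{lemma:local} becomes $w^nc=c^{-1}w^{n+1}$. So $U_0$ is aspherical, and $\pi_1(P)\to\pi_1(U_0)$ is onto with kernel normally generated by
\[
r_1=(w^nc)^2w^{-q}.
\]

Over $D_1$, equation \eqref{eq:square} gives $F=(y-y_+)\big((x-1)^m(y-y_+)+2x^{q/2}\big)$. In the coordinate $v=-2x^{q/2}/(y-y_+)$, we get
\[
U_1\cong\{(x,v)\in D_1\times\C : v\ne0,\ v\ne(x-1)^m\}.
\]
The coordinates $(x-1,\,2v-(x-1)^m)$ identify this space with $E_{2m}$. For $k=2m$, the relation in Lemma \ref{lemma:local} says that the $m$th power of a loop around $v=\infty$ is central. The puncture $v=\infty$ is the puncture $y=y_+$, so this loop is conjugate to $c^{\pm1}$. Thus $U_1$ is aspherical, and $\pi_1(P)\to\pi_1(U_1)$ is onto with kernel normally generated by
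\[
r_2=[c^m,w].
\]

Neither $r_1$ nor $r_2$ is a proper power. Indeed, $w$ has exponent sum $-1$ in $r_1$, and $r_2$ is cyclically reduced and contains the letter $w^{+1}$ only once. So the complexes $K_0$ and $K_1$ of the presentations $\langle c,w\mid r_1\rangle$ and $\langle c,w\mid r_2\rangle$ are aspherical \cite[Chapter III]{LS77}.

Choose a homotopy equivalence $S^1\vee S^1\to P$ representing $c$ and $w$. It extends to maps $K_i\to U_i$. These induce isomorphisms on fundamental groups and so are homotopy equivalences. By the gluing lemma, $U_0\cup_PU_1\simeq K_0\cup_{S^1\vee S^1}K_1$, which is the complex of $\PP_{q,m}$.
\end{proof}

\subsection{The fundamental group}\label{ss:group}

In $G=G_{q,m}$, put
\[
\Delta=w^nc,\qquad z=\Delta^2=w^q.
\]
The elements $w$ and $\Delta$ generate $G$, so $z$ is central. The element $c^m$ is central too. Since $w^n=\Delta c^{-1}$ and $w=zw^{-2n}$, the elements $c$ and $\Delta$ also generate $G$. The abelianisation of $G$ is infinite cyclic, with $c\mapsto1$ and $w\mapsto2$.

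\begin{prop}\label{prop:group}
There is a perfect group $\Pi$ such that $G_{q,m}\cong\Pi\times\Z\cong G_{m,q}$.
\end{prop}

\begin{proof}
Let $H$ be the group with generators $\alpha,\beta$ and with relations saying that $\alpha^q$, $\beta^m$ and $h=(\alpha\beta)^2$ are central. Since $\beta\alpha$ is conjugate to $\alpha\beta$, exchanging $q$ and $m$ does not change $H$ up to isomorphism. Put $\Pi=[H,H]$. It suffices to show that $\Pi$ is perfect and that $G_{q,m}\cong\Pi\times\Z$.

Let $\lambda=\alpha^qh^{-n}$, which is central in $H$. The assignment $\alpha\mapsto w^n$, $\beta\mapsto c$ defines a homomorphism $H/\langle\lambda\rangle\to G_{q,m}$. In $H/\langle\lambda\rangle$ we have
\[
(h\alpha^{-2})^n=\alpha^{q-2n}=\alpha,\qquad (h\alpha^{-2})^q=h^{q-2n}=h.
\]
So $c\mapsto\beta$, $w\mapsto h\alpha^{-2}$ defines a homomorphism in the other direction, and the two are mutually inverse. Hence $G_{q,m}\cong H/\langle\lambda\rangle$.

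We have $H^{\ab}=\Z^2$, and the images of $\alpha^q$, $\beta^m$ and $h$ are $(q,0)$, $(0,m)$ and $(2,2)$. These vectors generate $\Z^2$, because $q$ and $m$ are odd and coprime. Thus the centre of $H$ maps onto $H^{\ab}$. The image of $\lambda$ is the primitive vector $(1,-2n)$, so there is a central element $\lambda'$ such that $\lambda,\lambda'$ map to a basis of $H^{\ab}$. It follows that $H=\Pi\times\langle\lambda\rangle\times\langle\lambda'\rangle$. Therefore $\Pi$ is perfect and $H/\langle\lambda\rangle\cong\Pi\times\Z$.
\end{proof}

\subsection{The twisted second homology}\label{ss:H2}

Fix a quaternionic pair $(\rho,\varepsilon)$ for $G=G_{q,m}$, and put
\[
\gamma=\rho(c),\quad \omega=\rho(w),\quad \delta=\rho(\Delta),\qquad
\tau=\tr\gamma,\quad \sigma=\tr(\omega^n)=\tr(\delta\gamma^{-1}).
\]
Any two of $\gamma,\omega,\delta$ generate the non-abelian group $\rho(G)$. So no two of them commute, and none of them is real. Central elements of $G$ map to $\pm1$, and the only square roots of $1$ in $\HH$ are $\pm1$. Hence
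\begin{equation}\label{eq:orders}
\delta^2=\omega^q=-1,\qquad \gamma^m=\eta\in\{\pm1\}.
\end{equation}
In particular, $\sigma$ and $\tau$ are algebraic integers.

The relations $\gamma^2=\tau\gamma-1$, $\delta^2=-1$ and $\gamma\delta+\delta\gamma=\tau\delta-\sigma$ show that $\Lambda$ is spanned by $1,\gamma,\delta,\gamma\delta$ over $\Z[\sigma,\tau]$. So $\Lambda$ is finitely generated as an abelian group. It is closed under $x\mapsto\bar x$, since $\overline{\rho(g)}=\rho(g^{-1})$. Thus Section \ref{ss:laurent} applies to $\Lambda$.

\begin{lemma}\label{lemma:coprime}
Suppose that $\varepsilon(c)=1$. Then the polynomials $\phi(z)-1=-t^{2q}-1$ and $\phi(c^m)-1=\eta t^m-1$ are coprime in $\Q[t]$.
\end{lemma}

\begin{proof}
A common root $t_0\in\C$ would satisfy $t_0^{2m}=1$ and $t_0^{2q}=-1$. Then $1=t_0^{2qm}=(-1)^m=-1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmx:criterion}]
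We have $u=\delta-\gamma^q\ne0$ because $\delta$ and $\gamma$ do not commute. The automorphism $t\mapsto t^{-1}$ of $R$ exchanges the two choices of $\varepsilon$ and preserves freeness, so we may assume that $\varepsilon(c)=1$. Put $a=u\gamma u^{-1}$ and $M=H_2(U_{q,m};\phi)$. By Lemma \ref{lemma:free}, it is enough to prove that $M\cong I_a$.

\smallskip
\noindent\textit{Step 1: $M$ as an ideal.}
We compute $M$ from $\PP_{q,m}$, using Proposition \ref{prop:presentation}. In $\Z G$ we have
\[
\frac{\partial r_1}{\partial c}=(1+\Delta)w^n,\qquad \frac{\partial r_2}{\partial w}=c^m-1.
\]
Define the following elements of $R$:
\[
b=\phi\Big(\frac{\partial r_1}{\partial c}\Big)=(1+\delta t^q)\,\omega^nt^{2n},\qquad
d=\phi\Big(\frac{\partial r_1}{\partial w}\Big),\qquad
\psi=\eta t^m-1.
\]
Since $R$ is a domain and $\phi(c)\ne1$, formula \eqref{eq:fundamental} shows that the boundary of a $2$-chain vanishes as soon as its $w$-coordinate does. So $M=\{(x,y)\in R^2: xd+y\psi=0\}$. Projecting to the first coordinate, and using Lemma \ref{lemma:division}, gives
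\[
M\cong J:=\{x\in R: xd\in\psi S\}.
\]

In $\Z G$, both $w-1$ and $1+\Delta$ divide $z-1$ on either side. By Lemma \ref{lemma:coprime}, $\phi(w)-1$ and $b$ are therefore units in $S/\psi S$. Formula \eqref{eq:fundamental} gives $d\,(\phi(w)-1)=-b\,(\gamma t-1)$, and we have $\gamma t-1=(t-\gamma^{-1})\gamma$. Hence
\[
J=\{x\in R: x\,b\,(t-\gamma^{-1})\in\psi S\}.
\]

\smallskip
\noindent\textit{Step 2: removing a central factor.}
By \eqref{eq:orders}, $\gamma$ is a non-real root of the real polynomial $\psi$. So
\[
\psi=\psi_1\cdot(t-\gamma)(t-\gamma^{-1})
\]
for some $\psi_1\in\R[t]$ with leading coefficient $\pm1$. Lemma \ref{lemma:division} shows that $\psi_1\in R$. Cancelling $t-\gamma^{-1}$, we see that an element $x\in R$ lies in $J$ if and only if $xb\in\psi_1S(t-\gamma)$.

Since $b$ is a unit modulo $\psi_1$, any such $x$ has the form $\psi_1x'$ with $x'\in S$. Another application of Lemma \ref{lemma:division} gives $x'\in R$. Therefore $J=\psi_1J'\cong J'$, where
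\[
J'=\{x'\in R: x'b\in S(t-\gamma)\}=\{x'\in R:(x'b)(\gamma)=0\}.
\]

\smallskip
\noindent\textit{Step 3: evaluating at $\gamma$.}
Using $\omega^n=\delta\gamma^{-1}$ and $\delta^2=-1$, we find that
\[
b(\gamma)=\omega^n\gamma^{2n}+\delta\omega^n\gamma^{q+2n}=(\delta-\gamma^q)\gamma^{2n-1}=u\gamma^{2n-1}.
\]
If $x'=\sum x_it^i$, then \eqref{eq:product} gives
\[
(x'b)(\gamma)=\sum_i x_i\,u\,\gamma^{i+2n-1}=\Big(\sum_i x_ia^i\Big)u\gamma^{2n-1}=x'(a)\,u\gamma^{2n-1}.
\]
Thus $J'=I_a$, as required.
\end{proof}

\section{The curves $C_{3,m}$ and $C_{m,3}$}\label{s:pairs}

We first turn Theorem \ref{thmx:criterion} into a statement about two algebraic integers. We then treat the two curves separately, and prove Theorem \ref{thmx:main} in Section \ref{ss:proof}.

\subsection{A numerical form of the criterion}

We keep the notation of Section \ref{ss:H2}. Write $\gamma=\cos\vartheta+e\sin\vartheta$, where $0<\vartheta<\pi$ and $e$ is a pure quaternion of norm one. Define
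\[
\nu=2-\sigma\,\frac{\sin q\vartheta}{\sin\vartheta},\qquad \kappa=4-\sigma^2-\tau^2.
\]

\begin{lemma}\label{lemma:numerical}
The numbers $\nu$ and $\kappa$ are non-zero algebraic integers, and the following hold.
\begin{enumerate}[\normalfont(i)]
\item If $\nu$ is a unit, then $H_2(U_{q,m};\phi)$ is free.
\item If $H_2(U_{q,m};\phi)$ is free, then $\kappa/\nu$ is an algebraic integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The quaternion $\delta$ is pure, since $\delta^2=-1$. So $\sigma=2\langle\delta,\gamma\rangle=2\langle\delta,e\rangle\sin\vartheta$, and
\begin{align*}
\nr(u)&=2-2\langle\delta,\gamma^q\rangle=2-2\langle\delta,e\rangle\sin q\vartheta=\nu,\\
\nr(\delta\gamma-\gamma\delta)&=4\big(1-\langle\delta,e\rangle^2\big)\sin^2\vartheta=\kappa.
\end{align*}
Thus $\nu$ and $\kappa$ are norms of non-zero elements of $\Lambda$, and so are non-zero algebraic integers.

(i) If $\nu$ is a unit, then $\nu^{-1}\in\Z[\nu]\subseteq\Lambda$. Hence $u^{-1}=\nu^{-1}\bar u\in\Lambda$ and $u\gamma u^{-1}\in\Lambda$. Now apply Theorem \ref{thmx:criterion}.

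(ii) By Theorem \ref{thmx:criterion}, the ring $\Lambda$ contains
\[
u\gamma u^{-1}-\gamma=(u\gamma-\gamma u)u^{-1}=(\delta\gamma-\gamma\delta)u^{-1}.
\]
The norm of this element is $\kappa/\nu$.
\end{proof}

One cyclotomic unit accounts for both cases below.

\begin{lemma}\label{lemma:unit}
If $\zeta\ne1$ is a root of unity of order prime to $6$, then $1-\zeta-\zeta^{-1}$ is a unit.
\end{lemma}

\begin{proof}
We have $1-\zeta-\zeta^{-1}=-\zeta^{-1}(1+\zeta^3)/(1+\zeta)$. Both $\zeta$ and $\zeta^3$ have odd order greater than one. For any such root of unity $\zeta'$, the number $1+\zeta'=(1-\zeta'^2)/(1-\zeta')$ is a unit.
\end{proof}

\subsection{The curve $C_{3,m}$}

\begin{prop}\label{prop:free}
Let $m>1$ be prime to $6$. Then $H_2(U_{3,m};\phi)$ is free for every quaternionic pair for $G_{3,m}$.
\end{prop}

\begin{proof}
Here $q=3$ and $n=1$. Since $\omega^3=-1$ and $\omega$ is not real, we have $\sigma=\tr\omega=1$. Let $\zeta=\exp(2\vartheta\sqrt{-1})$. Then $\zeta\ne1$, and $\zeta^m=1$ by \eqref{eq:orders}. Since $\sin3\vartheta/\sin\vartheta=1+\zeta+\zeta^{-1}$, we get
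\[
\nu=1-\zeta-\zeta^{-1}.
\]
This is a unit by Lemma \ref{lemma:unit}, so the result follows from Lemma \ref{lemma:numerical} (i).
\end{proof}

\subsection{The curve $C_{m,3}$}

To match the notation of Section \ref{s:curves}, we write this curve as $C_{q,3}$.

\begin{prop}\label{prop:nonfree}
Let $q=2n+1>1$ with $q\equiv\pm1\bmod12$. There is a quaternionic pair for $G_{q,3}$, with $\varepsilon(c)=1$, such that $H_2(U_{q,3};\phi)$ is not free.
\end{prop}

\begin{proof}
Let $\ell$ be a prime dividing $q$, so that $\ell\ge5$. Choose a primitive $\ell$th root of unity $\xi$ whose argument is within $\pi/\ell$ of $\pi/2$, and put
\[
\sigma=(-1)^n(\xi+\xi^{-1}).
\]
Then $|\sigma|\le2\sin(\pi/5)<\sqrt3$. So there are pure quaternions $e,\delta$ of norm one with $\langle\delta,e\rangle=\sigma/\sqrt3$, and they do not commute. Set
\[
\gamma=\tfrac12+\tfrac{\sqrt3}{2}\,e,\qquad A=\delta\gamma^{-1},\qquad \omega=-A^{-2}.
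\]

We have $\tr A=\sigma$, so $A$ is conjugate in $\HH$ to $(-1)^n\xi$. Hence $A^q=(-1)^n$, and it follows that
\[
\omega^n=A^{q-2n}=A,\qquad \omega^q=-1=\delta^2=(\omega^n\gamma)^2.
\]
Also $\gamma^3=-1$. So $c\mapsto\gamma$, $w\mapsto\omega$ defines a homomorphism $\rho:G_{q,3}\to\HH^1$ with non-abelian image. For this homomorphism, $\vartheta=\pi/3$, $\tau=1$ and $\tr(\omega^n)=\sigma$.

If $q\equiv1\bmod12$, then $n$ is even and $\sin q\vartheta/\sin\vartheta=1$. If $q\equiv-1\bmod12$, then $n$ is odd and $\sin q\vartheta/\sin\vartheta=-1$. In both cases,
\[
\nu=2-\xi-\xi^{-1}=(1-\xi)(1-\xi^{-1}),\qquad \kappa=3-\sigma^2=1-\xi^2-\xi^{-2}.
\]
The number $\nu$ is not a unit, because $1-\xi$ has norm $\ell$ over $\Q$. The number $\kappa$ is a unit by Lemma \ref{lemma:unit}. So $\kappa/\nu$ is not an algebraic integer, and the result follows from Lemma \ref{lemma:numerical} (ii).
\end{proof}

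\subsection{Comparing the complements}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thmx:main}]
By Lemma \ref{lemma:basic}, both curves are irreducible and both complements have Euler characteristic one. Their fundamental groups are isomorphic by Propositions \ref{prop:presentation} and \ref{prop:group}.

Suppose that there are an isomorphism $\theta:G_{3,m}\to G_{m,3}$ and a $\theta$-equivariant isomorphism $\pi_2(U_{3,m})\to\pi_2(U_{m,3})$. Let $(\rho,\varepsilon)$ be the quaternionic pair for $G_{m,3}$ given by Proposition \ref{prop:nonfree}, and let $\phi:\Z G_{m,3}\to R$ be the associated homomorphism. Then $(\rho\theta,\varepsilon\theta)$ is a quaternionic pair for $G_{3,m}$. It has the same ring $R$, and its associated homomorphism is $\phi\theta$. Our supposition gives an isomorphism of $R$-modules
\[
R\otimes_{\Z G_{3,m}}\pi_2(U_{3,m})\cong R\otimes_{\Z G_{m,3}}\pi_2(U_{m,3}).
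\]

By Lemma \ref{lemma:coprime}, the central elements $z$ and $c^3$ of $G_{m,3}$ satisfy the hypotheses of Lemma \ref{lemma:pi2} for $\phi$. Their preimages under $\theta$ satisfy these hypotheses for $\phi\theta$, with the same polynomials $f_1$ and $f_2$. Applying Lemma \ref{lemma:pi2} to the two presentation complexes, we obtain
\[
H_2(U_{3,m};\phi\theta)\cong H_2(U_{m,3};\phi).
\]
The left side is free by Proposition \ref{prop:free}, while the right side is not free by Proposition \ref{prop:nonfree}. This contradiction proves the theorem.
\end{proof}

\end{document}
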